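\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Mov}{\operatorname{Mov}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[Discriminants of algebraic Frobenius manifolds]
{Discriminants of algebraic Frobenius manifolds and the $K(\pi,1)$ property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Deligne's theorem, the complement of the discriminant in the polynomial Frobenius manifold of a finite Coxeter group is aspherical. We study the same question for the spaces attached to the other quasi-Coxeter classes, where the usual lattice argument is not available. We prove asphericity for every quasi-Coxeter class in a Weyl group of rank at most four, and we solve the word problem for the fundamental groups. We also decide asphericity for all classes whose Frobenius manifold has two distinct degrees.
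\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A \textbf{Frobenius manifold} carries a multiplication of tangent vectors, an Euler vector field and a flat pencil of metrics, all encoded in a solution of the WDVV equations \cite{Du96}. It is \textbf{algebraic} if this solution is an algebraic function. Its \textbf{discriminant} is the locus where multiplication by the Euler field is not invertible. The basic example is the orbit space of a finite Coxeter group $W$. There the complement of the discriminant is \textbf{aspherical}, that is, a $K(\pi,1)$ space \cite{Del}, and its fundamental group is the Artin group of $W$.

Dubrovin's conjecture relates semisimple algebraic Frobenius manifolds with positive degrees to quasi-Coxeter conjugacy classes, the orbit space belonging to the Coxeter class. Pavlyk \cite{Pav} found the manifold of the class $D_4(a_1)$. Dinar used classical $W$-algebras to obtain those of $F_4(a_1)$, of subregular type and of the other regular classes in Weyl groups \cite{Di08,Di11,Di21}. In \cite{Di11} they are realized inside deformations of simple singularities, which raises the question of how much of the topology of simple singularities they retain. This paper concerns Deligne's theorem.

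Every quasi-Coxeter element $w$ determines a normal affine variety $M_w$, on which the canonical coordinates of a Frobenius manifold with monodromy $w$ may take arbitrary values (Section \ref{sec:disc}). For a Coxeter element it is the orbit space. Let $X_w\subset M_w$ be the complement of the discriminant. Its fundamental group is the \textbf{interval group} $G_w$ studied by Baumeister, Holt, Neaime and Rees \cite{BNR,BHNR}.

If the divisors of $w$ form a lattice, Garside theory shows that $X_w$ is aspherical and solves the word problem in $G_w$ \cite{Be03,BW2,CMW}. In a Weyl group this happens only for Coxeter elements \cite{BNR,BHNR}. In types $D_n$ $(n\geq5)$ and $E_n$ the monoids of the other classes are not even cancellative \cite{CPZ}; cancellativity for $D_4(a_1)$ is announced there, and the case of $F_4(a_1)$ is left open. The proof of the $K(\pi,1)$ conjecture for affine Artin groups \cite{PS} and the proof announced for all Artin groups \cite{OAI} do not cover the groups $G_w$. To our knowledge, asphericity was not known for any non-Coxeter class in a Weyl group.

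We treat the classes for which $w+w^{-1}$ is a scalar $2\cos\psi$, with $0<\psi<\pi$. The corresponding Frobenius manifolds have only the two degrees $\psi/\pi$ and $1$, and are called \textbf{tri-Hamiltonian} \cite{Rom}. In irreducible groups of rank greater than two these classes are the following. Names of classes are those of Carter \cite{Car}.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
$W$ & class & order of $w$ & degrees & $X_w$ aspherical\\\hline
$D_4$ & $D_4(a_1)$ & $4$ & $1/2,\ 1$ & yes\\
$F_4$ & $F_4(a_1)$ & $6$ & $1/3,\ 1$ & yes\\
$H_4$ & & $10$ & $1/5,\ 1$ & yes\\
$H_4$ & & $10$ & $3/5,\ 1$ & yes\\
$H_4$ & & $6$ & $1/3,\ 1$ & no\\
$E_8$ & $E_8(a_8)$ & $6$ & $1/3,\ 1$ & no\\\hline
\end{tabular}
\end{center}

The group $G_w$ has a \textbf{Burau representation} $\beta:G_w\to GL_n(\R[q,q^{-1}])$, defined in Section \ref{sec:burau}. Our main result is the following.

\begin{thm}\label{main}
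Let $w$ belong to one of the first four classes of the table. Then the covering of $X_w$ with fundamental group $\ker\beta$ is homotopy equivalent to a graph. In particular $X_w$ is aspherical, $G_w$ is torsion-free and $\ker\beta$ is free. Moreover, $G_w$ has solvable word problem.
\end{thm}

\begin{cor}\label{weyl}
For every quasi-Coxeter element $w$ of an irreducible Weyl group of rank at most four, $X_w$ is aspherical and $G_w$ has solvable word problem.
\end{cor}

Neither the word ``Weyl'' nor the bound on the rank can be omitted from the first assertion.

\begin{thm}\label{class}
Let $w$ be a quasi-Coxeter element of an irreducible finite Coxeter group $W$ such that $w+w^{-1}$ is a scalar. Then $X_w$ fails to be aspherical exactly when $w$ has order $6$ and $W$ has type $H_4$ or $E_8$.
\end{thm}

The proofs go as follows.
\begin{enumerate}
\item We retract $X_w$ onto the interval complex of $w$.
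\item We describe the divisors of $w$ by subspaces, following \cite{BW1}, and attach a Burau matrix to every subspace.
\item We filter a covering of the interval complex by the length of its positive vertices, as in \cite{Del,BW2}. The new point is the meaning of \emph{positive}: instead of the monoid we use all elements whose Burau matrix is a polynomial in $q$. The descending links, in the sense of \cite{BB}, are then computed by linear algebra.
\item These links may be empty or disconnected. This does no harm if their components are contractible, because only vertices and edges are then added. We verify this for the first four classes.
\item For the last two classes the same filtration detects an explicit sphere.
\end{enumerate}
That the Burau degree reflects the dual Garside structure is known for braid groups; see \cite{CI}. Step (4) has the same shape as Mess's proof that the Torelli group of genus two is free \cite{Mess}.

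\section{Preliminaries}

\subsection{Quasi-Coxeter elements}

Let $W$ be an irreducible finite reflection group of rank $n$ in a Euclidean space $V$ of dimension $n$. For $u\in O(V)$ put $\Mov(u)=(1-u)V$. For $u\in W$ let $\ell(u)$ be the least number of reflections with product $u$. A factorization into $\ell(u)$ reflections is \textbf{reduced}. Carter's lemma \cite{Car} states that
\begin{equation}\label{carter}
\ell(u)=\dim\Mov(u).
\end{equation}
We write $u\leq v$ if $\ell(u)+\ell(u^{-1}v)=\ell(v)$. As $\ell$ is a class function, $u^{-1}v$ may be replaced here by $vu^{-1}$.

An element $w$ is \textbf{quasi-Coxeter} if it has a reduced factorization which generates $W$. Then $\ell(w)=n$. We fix such an element and put
\[P=\{u\in W:u\leq w\}.\]

\begin{thm}[{\cite[Theorem 1.1 and Corollary 6.11]{BGRW}}]\label{hurwitz}
For every $u\in P$, the Hurwitz action of the braid group on the reduced factorizations of $u$ is transitive.
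\end{thm}

The \textbf{interval complex} $K_w$ is the $\Delta$-complex with one $k$-simplex $[u_1|\cdots|u_k]$ for each sequence of elements $u_i\neq1$ such that $u=u_1\cdots u_k\in P$ and $\ell(u)=\sum\ell(u_i)$. Its faces are obtained by omitting $u_1$, by omitting $u_k$, or by multiplying two neighbours. The group $G_w=\pi_1(K_w)$ has generating set $P$ and relations $u\cdot(u^{-1}v)=v$ for $u\leq v$.

\subsection{The complement of the discriminant}\label{sec:disc}

Consider pairs $(Z,\rho)$, where $Z\subset\C$ has $n$ elements and $\rho:\pi_1(\C\setminus Z)\to W$ sends simple loops to reflections and a large circle to $w$. The base point lies far out on the positive real axis. These pairs form a finite covering $M_w^0$ of the configuration space, whose fibre is the set of reduced factorizations of $w$. Let
\[LL:M_w\longrightarrow \Sym^n\C\cong\C^n\]
be the normalization of $\Sym^n\C$ in this covering. This is the \textbf{Lyashko--Looijenga map}; compare \cite{DLM}. We put
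\[X_w=LL^{-1}(\Sym^n\C^*).\]

The link with Frobenius manifolds is the following \cite{Du96,Du99}. At a generic point of a semisimple Frobenius manifold, the eigenvalues $z_1,\dots,z_n$ of multiplication by the Euler field are local coordinates, called \textbf{canonical}. The flat coordinates of the pencil $g_2-\lambda g_1$ branch at $\lambda=z_i$, with reflections as local monodromies. Moving the $z_i$ along a braid changes these reflections by the Hurwitz action. If they form a reduced factorization of $w$, the canonical coordinates identify the manifold locally with $M_w$, and the discriminant is $z_1\cdots z_n=0$. For a Coxeter element, $M_w$ is the orbit space \cite{Be15}.

The definition of $M_w$ does not depend on Dubrovin's conjecture. The manifolds of \cite{Pav,Di08,Di11,Di21} are matched with conjugacy classes through their degrees. That their monodromy lies in the same class is expected (see \cite{FVW}), and we do not use it.

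The next proposition adapts the cell structures of \cite{Be15,DM}.

\begin{prop}\label{retract}
The space $X_w$ deformation retracts onto a copy of $K_w$.
\end{prop}

\begin{proof}
Let $Z=\sum m_jz_j\in\Sym^n\C$ with distinct $z_j$. By normality, the points of $M_w$ over $Z$ correspond to the orbits on reduced factorizations of the product of the braid groups on $m_j$ strands. By Theorem \ref{hurwitz}, they correspond to the homomorphisms $\rho:\pi_1(\C\setminus Z)\to W$ which send the large circle to $w$ and a simple loop around $z_j$ to an element of length $m_j$.

We use the following extension property. Let $Y^0$ be dense and open in $Y$, and suppose that each point of $Y$ has arbitrarily small neighbourhoods meeting $Y^0$ in a connected set. If $f:Y\to\Sym^n\C$ is continuous, then every continuous lift of $f|_{Y^0}$ to $M_w$ extends to $Y$. Indeed $LL$ is finite, so the preimage of a small neighbourhood of $f(y)$ is a disjoint union of small neighbourhoods of the points over $f(y)$.

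The homotopy $z\mapsto z|z|^{-t}$ lifts to $(X_w\cap M_w^0)\times[0,1)$ by covering theory. As $X_w$ is normal, the lift extends to $X_w\times[0,1]$. It is a deformation retraction onto $X'=LL^{-1}(\Sym^nS^1)$.

Take a point of $X'$, and let $e^{2\pi i\theta_1},\dots,e^{2\pi i\theta_k}$, with $0<\theta_1<\dots<\theta_k<1$, be the points of $Z$ other than $1$. Label the $j$-th point by the image $u_j$ of the simple loop which approaches it along the large circle and then along a radius. The angles and labels determine $\rho$, since the large circle is sent to $w$. With the appropriate convention for multiplying loops, the sequences of labels which occur are exactly the simplices of $K_w$.

For each reduced factorization of $w$, the extension property gives a continuous map of the simplex $0\leq\theta_1\leq\dots\leq\theta_n\leq1$ to $X'$. Two labels are multiplied when their angles meet, and a label is omitted when its angle reaches $0$ or $1$. These maps therefore define a continuous bijection from the compact space $K_w$ to $X'$.
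\end{proof}

\section{The Burau representation}\label{sec:burau}

By \eqref{carter}, $1-w$ is invertible. The \textbf{Euler form}
\[\chi(x,y)=(x,(1-w)^{-1}y)\]
satisfies $\chi(x,y)+\chi(y,x)=(x,y)$. Hence its restriction to every subspace of $V$ is nondegenerate. For subspaces $U\subset U'$ put
\[U'\ominus U=\{b\in U':\chi(b,U)=0\}.\]
This is a complement of $U$ in $U'$.

For every subspace $U$ define an operator $\beta_U=\beta_U(q)$ on $V$, of degree at most one in $q$, by requiring that $1-\beta_U$ take values in $U$ and that
\begin{equation}\label{beta}
\chi(a,(1-\beta_U)x)=\chi(a,x)+q\chi(x,a)\qquad(a\in U,\ x\in V).
\end{equation}
Put $w_U=\beta_U(1)$. For a line, \eqref{beta} is the twisted Picard--Lefschetz formula of Givental \cite{Giv}, which gives the monodromy of Dubrovin's twisted periods \cite{Du04}.

\begin{lem}\label{linear}
\begin{enumerate}
\item If $\chi(B,A)=0$, then $\beta_{A\oplus B}=\beta_A\beta_B$. Thus $\beta_{U'}=\beta_U\beta_{U'\ominus U}$ for $U\subset U'$.
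\item We have $\beta_V=qw$ and $\det\beta_U=(-q)^{\dim U}$. The operator $w_U$ is orthogonal and $\Mov(w_U)=U$.
\item We have $\ker\beta_U(0)=U$. If $C(q)$ is a polynomial operator, then $C\beta_U^{-1}$ is polynomial if and only if $U\subset\ker C(0)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $H(a,x)$ for the right side of \eqref{beta}. Put $b=(1-\beta_B)x$ and $a=(1-\beta_A)(x-b)$, so that $(1-\beta_A\beta_B)x=a+b$. For $a'\in A$ and $b'\in B$,
\begin{align*}
\chi(a',a+b)&=H(a',x)-q\chi(b,a')=H(a',x),\\
\chi(b',a+b)&=\chi(b',a)+H(b',x)=H(b',x).
\end{align*}

(2) For $U=V$, equation \eqref{beta} gives $\beta_V=-q(1-w)(1-w^{-1})^{-1}=qw$. If $U$ is a line, then $\beta_U$ has determinant $-q$ and $w_U$ is the orthogonal reflection. By (1), every $\beta_U$ is a product of $\dim U$ such operators. Finally $\chi(a,(1-w_U)x)=(a,x)$ for $a\in U$, so the fixed space of $w_U$ is $U^\perp$.

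(3) The operator $1-\beta_U(0)$ is a projection onto $U$, which proves the first claim. Put $y=\beta_Ux$ and $d=y-x\in U$. Substituting $x=y-d$ in \eqref{beta} gives
\[\chi(d,a)=\chi(y,a)+q^{-1}\chi(a,y)\qquad(a\in U).\]
Hence $\beta_U^{-1}=R-q^{-1}S$ with constant $R$ and $S$, where $Sy\in U$ is defined by $\chi(Sy,a)=\chi(a,y)$. The image of $S$ is $U$, and $C\beta_U^{-1}$ is polynomial if and only if $C(0)S=0$.
\end{proof}

We call a subspace $U$ \textbf{admissible} if $w_U\in W$. The next statement is essentially due to Brady and Watt \cite{BW1}.

\begin{prop}\label{subspaces}
The map $U\mapsto w_U$ is an isomorphism from the poset of admissible subspaces to $P$.
\end{prop}

\begin{proof}
If $U\subset U'$ are admissible, then $w_U\leq w_{U'}$ by Lemma \ref{linear} and \eqref{carter}. In particular $w_U\leq w_V=w$.

If $u\leq u'$, then $\Mov(u')\subset\Mov(u)+\Mov(u^{-1}u')$. By \eqref{carter} the sum is direct and equality holds. So $\Mov(u)\subset\Mov(u')$.

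It remains to show that $u=w_A$ for $u\in P$ and $A=\Mov(u)$. Put $B=\Mov(u^{-1}w)$, so that $V=A\oplus B$. On $B^\perp$ we have $1-u=1-w$. Hence $\chi(a,(1-u)x)=(a,x)$ for $a\in A$ and $x\in B^\perp$. For $x\in A^\perp$ both sides vanish. As $V=A^\perp\oplus B^\perp$, we get $u=w_A$.
\end{proof}

Consequently admissible subspaces are spanned by roots, and the admissible lines are the root lines. If $U\subset U'$ and two of the spaces $U$, $U'$, $U'\ominus U$ are admissible, then so is the third. By Lemma \ref{linear}(1), the rule
\[\beta(u)=\beta_{\Mov(u)}\qquad(u\in P)\]
defines a representation of $G_w$ over $\R[q,q^{-1}]$. This is the \textbf{Burau representation}. It is injective on $P$, as one sees at $q=1$.

For any subspace $U\subset V$, let $L(U)$ be the order complex of the poset of nonzero admissible subspaces contained in $U$. It is a cone if $U$ is admissible and nonzero.

\section{The positive filtration}

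Let $\Gamma$ be $G_w$ or $\beta(G_w)$, and let $K_\Gamma\to K_w$ be the covering with deck group $\Gamma$. It is a simplicial complex with vertex set $\Gamma$. Its simplices are the sets
\begin{equation}\label{simplex}
\{gv_k^{-1},\dots,gv_1^{-1},g\},\qquad g\in\Gamma,\quad 1<v_1<\dots<v_k\ \text{ in }P.
\end{equation}

Fix a subspace $E_0\subset V$ and put $b(g)=\beta_{E_0}\beta(g)$. Define the \textbf{height} $h(g)$ by $\det b(g)=\pm q^{h(g)}$. It increases strictly along \eqref{simplex}. We call $g$ \textbf{positive} if $b(g)$ is polynomial in $q$. In that case $h(g)\geq0$, and we put
\[U_g=\ker\big(b(g)|_{q=0}\big).\]
Let $K^+\subset K_\Gamma$ be the full subcomplex on the positive vertices. Let $K^+_m$ be the full subcomplex on those of height at most $m$, so that $K^+_{-1}$ is empty.

\begin{prop}\label{morse}
\begin{enumerate}
\item The inclusion $K^+\subset K_\Gamma$ is a homotopy equivalence.
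\item The complex $K^+_m$ is obtained from $K^+_{m-1}$ by attaching, for each positive vertex $g$ of height $m$, a cone over a subcomplex isomorphic to $L(U_g)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $S_j$ be the full subcomplex on the vertices $g$ for which $q^jb(g)$ is polynomial. Then $K^+=S_0\subset S_1\subset\cdots$ exhaust $K_\Gamma$. Since $w^{-1}Pw=P$, the map $g\mapsto gw$ is simplicial. Since $\beta(w)=qw$, it sends $S_{j+1}$ to $S_j$.

Let $g_0,\dots,g_k$ be a simplex, listed by increasing height. For each $i$, the set
\[\{g_i,\dots,g_k,g_0w,\dots,g_iw\}\]
is a simplex, because its successive quotients lie in $P$, have product $w$ and have total length $n$. These prisms give a homotopy from the identity to $g\mapsto gw$ which preserves every $S_j$. So each inclusion $S_j\subset S_{j+1}$ is a homotopy equivalence.

(2) Vertices of equal height are not adjacent. By Lemma \ref{linear}(3), for $v\in P$ the vertex $gv^{-1}$ is positive if and only if $\Mov(v)\subset U_g$. Now apply \eqref{simplex} and Proposition \ref{subspaces}.
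\end{proof}

\subsection{The asphericity condition}

\begin{thm}\label{criterion}
Suppose that, for every subspace $U\subset V$, all connected components of $L(U)$ are contractible. Then all conclusions of Theorem \ref{main} hold for $w$.
\end{thm}

\begin{proof}
Take $\Gamma=\beta(G_w)$ and $E_0=0$. Up to homotopy, attaching a cone over $L(U_g)$ amounts to adding one vertex, and one edge for each component of $L(U_g)$. By Proposition \ref{morse}, $K_\Gamma$ is homotopy equivalent to a graph. Hence $\ker\beta=\pi_1(K_\Gamma)$ is free and $K_w$ is aspherical. Proposition \ref{retract} transfers this to $X_w$. As $K_w$ is finite dimensional, $G_w$ is torsion-free.

Now let a word in the generators be given. In a basis of unit roots, the Burau matrices have algebraic coefficients, so we can compute the image of the word. If it is not $1$, the word is nontrivial. Otherwise the word lifts to a loop in $K_\Gamma$. We start the loop at $w^j$, with $j$ so large that it lies in $K^+$.

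Close the vertex set of this loop under passage to positive neighbours of smaller height, and let $F$ be the full subcomplex on the result. It is finite and computable. It is built from the empty set by attaching cones over complexes $L(U_g)$. In the same way $K^+$ is built from $F$, by adding the remaining vertices in order of height. Here we use that a positive vertex outside $F$ has no higher neighbour in $F$.

It follows that the component of $F$ containing the loop has a free fundamental group, which injects into $\pi_1(K^+)=\ker\beta$. We have a finite presentation of this free group. Free groups are residually finite, so a simultaneous search for a null-homotopy of the loop and for a finite quotient detecting it will terminate.
\end{proof}

\subsection{An obstruction}

Let $\gamma\in W$ commute with $w$ and satisfy $\gamma^2=1$. We allow $\gamma=1$. For a $\gamma$-invariant subspace $U$, let $L^\gamma(U)\subset L(U)$ be the full subcomplex on the invariant subspaces.

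\begin{prop}\label{obstruction}
Let $k\geq2$. Suppose that $\dim L^\gamma(U)\leq k-1$ for every invariant $U$ which is not admissible. Suppose also that $\Sigma$ is a finite set of invariant subspaces such that
\begin{enumerate}
\item the order complex of $\Sigma$ is a $k$-sphere;
\item $E'\ominus E$ is admissible for all $E\subset E'$ in $\Sigma$;
\item some member of $\Sigma$ of largest dimension is not admissible.
\end{enumerate}
Then $X_w$ is not aspherical.
\end{prop}

\begin{proof}
Take $\Gamma=G_w$ and $E_0\in\Sigma$. Homology has coefficients in $\F_2$. Conjugation by $\gamma$ permutes $P$, so it acts on $G_w$ and on the universal covering $K_\Gamma$. It preserves heights. Hence its fixed set $Y$ is the full subcomplex on the fixed vertices. By Smith's theorem \cite[VII.10]{Br}, the fixed set of a simplicial involution of a finite dimensional $\F_2$-acyclic complex is $\F_2$-acyclic. So it suffices to prove that $H_k(Y)\neq0$.

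If $g$ is fixed, then $b(g)$ commutes with $\gamma$. The proof of Proposition \ref{morse} therefore restricts to $Y$. Thus $Y\cap K^+\subset Y$ is a homotopy equivalence, and $Y_m=Y\cap K_m^+$ satisfies
\begin{equation}\label{relative}
H_j(Y_m,Y_{m-1})=\bigoplus_g\widetilde H_{j-1}\big(L^\gamma(U_g)\big),
\end{equation}
the sum being over fixed positive vertices of height $m$. Each $L^\gamma(U_g)$ is a cone or has dimension at most $k-1$. So \eqref{relative} vanishes for $j=k+1$, and all maps $H_k(Y_m)\to H_k(Y)$ are injective.

Label the edge $E\subset E'$ of $\Sigma$ by the generator $w_{E'\ominus E}$ of $G_w$. Around each triangle the labels satisfy a defining relation. Since the sphere is simply connected, there are elements $g_E\in G_w$ with
\[g_{E_0}=1,\qquad g_{E'}=g_E\cdot w_{E'\ominus E}\quad(E\subset E').\]
They are fixed by $\gamma$, and $b(g_E)=\beta_E$. Hence they are distinct and positive, with $h(g_E)=\dim E$ and $U_{g_E}=E$. They span a $k$-sphere in $Y_m$, where $m$ is the largest dimension in $\Sigma$.

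Let $E$ be as in (3). In \eqref{relative}, the component at $g_E$ of the class of this sphere is represented by the link of $E$ in $\Sigma$. This is a nonzero $(k-1)$-cycle in a complex of dimension at most $k-1$. So the class is nonzero in $H_k(Y_m)$, and hence in $H_k(Y)$.
\end{proof}

\section{Algebraic Frobenius manifolds with two degrees}

We first justify the table. For Weyl groups it is read from the characteristic polynomials in \cite{Car}.

For $H_4$, take the $120$ unit icosians in the quaternions $\HH$ as roots. The elements $w\neq\pm1$ for which $w+w^{-1}$ is a scalar are conjugate to left multiplications by icosians of order $3,4,5,6$ or $10$. By Theorem \ref{hurwitz} and \eqref{carter}, an element without fixed vectors is quasi-Coxeter exactly when it lies in no proper reflection subgroup. The proper reflection subgroups of rank four have types $A_4$, $D_4$, $A_2^2$, $I_2(5)^2$, $H_3\times A_1$ and $A_1^4$. They contain the above elements of orders $3,4,5$, but not those of orders $6$ and $10$.

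\subsection{The aspherical cases}

\begin{proof}[Proof of Theorem \ref{main}]
We check the hypothesis of Theorem \ref{criterion}. Replacing $U$ by the span of the roots in it does not change $L(U)$, so let $U$ be spanned by roots. If $U$ is admissible, then $L(U)$ is empty or a cone. If it is not admissible and $\dim U\leq2$, then $L(U)$ is discrete.

As $n=4$, there remains the case of a non-admissible hyperplane $U$. Then $L(U)$ is the incidence graph of root lines and admissible planes in $U$. We show that it has no cycle. The roots in $U$ form a parabolic subsystem of rank three, and there are three possibilities.

\emph{The subsystem is reducible.} Then $U=\R\alpha\oplus\Pi$, where $\alpha$ is a root and every other root line in $U$ lies in the plane $\Pi$. An admissible plane other than $\Pi$ contains just two root lines, $\R\alpha$ and some $\R a\subset\Pi$. Applying $\ominus\,\R\alpha$ to it gives a root line, so $\chi(a,\alpha)=0$. A cycle can exist only if there are two such planes and $\Pi$ is admissible. But then $\Pi=U\ominus\R\alpha$, so $U$ is admissible, a contradiction.

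\emph{The subsystem has type $B_3$, $C_3$ or $H_3$.} Then $W$ is $F_4$ or $H_4$, and $U=\alpha^\perp$ for a root $\alpha$. Hence
\[V\ominus U=\R(1-w^{-1})\alpha.\]
The element $w$ has order $6$ or $10$, and $-w^{-1}$ is a power of $w$ of odd order. So $-w^{-1}=v^2$ for a power $v$ of $w$. Since $v+v^{-1}$ is a scalar, $1-w^{-1}=v(v+v^{-1})$ is a multiple of $v$. Thus $V\ominus U$ is a root line and $U$ is admissible. This case does not occur.

\emph{The subsystem has type $A_3$.} Then $W$ is $D_4$ or $H_4$, and $\psi\in\{\pi/2,\pi/5,3\pi/5\}$. Choose an orthonormal basis $e_1,e_2,e_3$ of $U$ in which the root lines are spanned by the vectors $e_a\pm e_b$. On $U$ we can write
\[2\chi(x,y)=(x,y)+\det(\omega,x,y),\qquad\omega\in U.\]
We have $w=\cos\psi+J\sin\psi$ for an orthogonal complex structure $J$, and $2(1-w)^{-1}=1+\cot(\psi/2)J$. A hyperplane is the orthogonal sum of a $J$-invariant plane and a line. Therefore $|\omega|=\cot(\psi/2)$, and in particular
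\begin{equation}\label{norm}
|\omega|^2\neq0,3.
\end{equation}

An admissible plane has a basis of roots $a,b$ with $\chi(b,a)=0$. For a plane of type $A_1\times A_1$, with normal $e_c$, this says $(\omega,e_c)=0$. For a plane of type $A_2$, with normal $\nu=(\pm1,\pm1,\pm1)$, it says $(\omega,\nu)=\pm1$.

Three consecutive planes of a cycle have no common line. So a cycle gives three independent equations of these kinds. Their solutions are as follows.
\begin{itemize}
\item If all three are of the first kind, then $\omega=0$.
\item If one or two are of the first kind, then $\omega=\pm e_a$ for some $a$.
\item If all three are of the second kind, change signs so that the normals are $(-1,1,1)$, $(1,-1,1)$, $(1,1,-1)$. Adding the equations in pairs gives $\omega=\pm e_a$ or $\omega=\pm(1,1,1)$.
\end{itemize}
By \eqref{norm}, $\omega=\pm e_a$. Then $w_U$ reverses $e_a$ and rotates its orthogonal plane in $U$ through a right angle. This is a signed permutation with two sign changes, so it lies in $W(D_3)=W(A_3)\subset W$. Hence $U$ is admissible, a contradiction.
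\end{proof}

\begin{proof}[Proof of Corollary \ref{weyl}]
For Coxeter elements the assertions are known \cite{Del,Be03,BW2}. The only other quasi-Coxeter classes in these groups are $D_4(a_1)$ and $F_4(a_1)$ \cite{Car,BHNR}.
\end{proof}

\subsection{The classes of order six in $H_4$ and $E_8$}

Give $\HH$ the inner product $(x,y)=\operatorname{Re}(\bar xy)$. Let $\mathcal H\subset\HH$ be the Hurwitz order. Its $24$ units form a root system of type $D_4$. Let $w_0$ be left multiplication by $\zeta=(1+i+j+k)/2$. It has order $6$. Since $(1-\zeta)^{-1}=\zeta$, its Euler form is $\chi(x,y)=(x,\zeta y)$. We use this form to define $w_U$ for $U\subset\HH$.

Let $e\in\mathcal H$ have norm $2$, and let $s_e$ be the reflection in $e^\perp$. Put $(e_1,e_2,e_3,e_4)=(e,ie,je,ke)$. A product of two elements of norm $2$ lies in $2\mathcal H$, so the vectors $(e_a\pm e_b)/2$, $a\neq b$, are units. Let $\Sigma(e)$ consist of the $14$ subspaces spanned by nonempty proper subsets of $\{e_1,\dots,e_4\}$. Its order complex is a $2$-sphere.

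\begin{lem}\label{sphere}
For every $E\in\Sigma(e)$ we have $w_E\in s_eW(D_4)$.
\end{lem}

\begin{proof}
All four coordinates of $\zeta$ equal $1/2$. Hence $\chi(e_a,e_a)=1$, and $\chi(e_a,e_b)=-\chi(e_b,e_a)=\pm1$ for $a\neq b$. So $\langle e_a,e_b\rangle\ominus\langle e_a\rangle$ is spanned by one of $e_b\pm e_a$.

The line $\langle e_a,e_b,e_c\rangle\ominus\langle e_a,e_b\rangle$ is spanned by $e_c+xe_a+ye_b$, where $x+y$ and $x-y$ both belong to $\{1,-1\}$. One of $x,y$ is therefore $0$ and the other is $\pm1$.

Thus $w_E^{-1}w_{E'}\in W(D_4)$ whenever $E'$ covers $E$ in $\Sigma(e)$. The poset is connected and $w_{\R e}=s_e$, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
In rank at most two every $L(U)$ is empty or a cone, so Theorem \ref{criterion} applies. By Theorem \ref{main}, only the last two rows of the table remain.

\emph{Type $H_4$.} Take $w=w_0$ and $e=1+i$. The unit icosians include the Hurwitz units, and none of them is proportional to $e$. So $W(D_4)\subset W$ and $s_e\notin W$. By Lemma \ref{sphere}, no member of $\Sigma(e)$ is admissible, while all spaces $E'\ominus E$ are. A non-admissible $U$ has dimension at most three, so $\dim L(U)\leq1$. Proposition \ref{obstruction} applies with $\gamma=1$ and $k=2$.

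\emph{Type $E_8$.} Put $\mathcal H'=\frac{1+i}{2}\mathcal H$. The isometry group $W(F_4)$ of $\mathcal H$ permutes the three nonzero elements of $\mathcal H'/\mathcal H$. This gives a homomorphism $u\mapsto\bar u$ onto $S_3$, with kernel $W(D_4)$. The element $\bar w_0$ is a $3$-cycle, and $\bar s_e$ runs through the three transpositions as $e$ varies.

Up to scale, the root lattice of $E_8$ is
\[\{(x,y)\in\mathcal H'\oplus\mathcal H':x-y\in\mathcal H\},\]
and $W$ is its isometry group. The centralizer of $\gamma=(1,-1)$ consists of the pairs $(u_1,u_2)\in W(F_4)^2$ with $\bar u_1=\bar u_2$. It contains $w=(w_0,w_0)$, which has characteristic polynomial $(t^2-t+1)^4$ and so belongs to $E_8(a_8)$.

A chain $0\subsetneq U_1\subsetneq\dots\subsetneq U_d=V$ of invariant admissible subspaces writes $w$ as a product of $d$ nontrivial elements of this centralizer, of total length $8$. A factor whose image in $S_3$ is a transposition has length at least $2$. A factor whose image is a $3$-cycle has length at least $4$. As the product is a $3$-cycle, there are two factors of the first kind or one of the second. Hence $d\leq6$, and $\dim L^\gamma(U)\leq4$ for every invariant $U\neq V$.

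Choose $e$ and $e'$ with $\bar s_{e'}=\bar s_e\bar w_0$, and put
\[\Sigma=\{E\oplus0:E\in\Sigma(e)\}\ \cup\ \{\HH\oplus E':E'\in\Sigma(e')\}.\]
Its order complex is the join of two $2$-spheres, so it is a $5$-sphere. Condition (2) of Proposition \ref{obstruction} holds within each of the two parts by Lemma \ref{sphere}. Between the parts we have
\[w_{E\oplus0}^{-1}\,w_{\HH\oplus E'}=(w_E^{-1}w_0,\ w_{E'}),\]
which lies in $W$ by the choice of $e'$. Finally $w_{\HH\oplus E'}=(w_0,w_{E'})\notin W$, since $\bar w_0\neq\bar s_{e'}$. So Proposition \ref{obstruction} applies with $k=5$.
\end{proof}

\subsection{The discriminant of $D_4(a_1)$}

We make Theorem \ref{main} explicit for the class worked out in \cite{Pav,Di11}. For $(a,b,c,s)\in\C^4$ consider the function
\[\lambda=y^2+ay+c+bz+z^2\qquad\text{on the curve }yz=s^2.\]
Its critical scheme, cut out on the curve by $2y^2+ay=2z^2+bz$, has length four. The critical values define a quasihomogeneous map $\C^4\to\Sym^4\C$, in which $a,b,s$ have degree $1/2$ and $c$ has degree $1$.

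For $s=0$ the critical values are $c,\ c,\ c-a^2/4,\ c-b^2/4$. For $s\neq0$ they cannot all vanish, because a covering of the sphere branched only over $0$ and $\infty$ has a single pole. So the preimage of the origin is the origin, and the map is finite.

Suppose that the critical values are distinct. Put $y=x^2$ and $x'=s/x$. Then $\lambda$ is an even function of $x$ of degree eight. Label its sheets near infinity by $x\sim i^m\lambda^{1/4}$ and $x'\sim i^m\lambda^{1/4}$. The monodromy around a large circle is a signed permutation $w$ with two negative $2$-cycles, so $w$ has class $D_4(a_1)$. The four local monodromies form a reduced factorization of $w$.

The critical values and this factorization determine the labelled covering, hence the coordinates $x,x'$, and hence $(a,b,c,s)$. By Theorem \ref{hurwitz} all reduced factorizations occur. Since $\C^4$ is normal, $M_w=\C^4$. Theorem \ref{main} thus shows that the complement in $\C^4$ of the zero set of the polynomial
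\[s^{-4}\operatorname{disc}_y\big(y^4+ay^3+cy^2+bs^2y+s^4\big)\]
is aspherical.

\section{Conclusions and remarks}

Deligne's theorem extends to all quasi-Coxeter classes in Weyl groups of rank at most four, although the lattice property fails for $D_4(a_1)$ and $F_4(a_1)$. Asphericity is not determined by the degrees of the Frobenius manifold: the class $F_4(a_1)$ and the class of order six in $H_4$ have the same degrees and opposite answers.

We have not obtained a classification for all quasi-Coxeter classes. Our arguments do not decide the classes $D_n(a_k)$ with $n\geq5$, the non-Coxeter classes of type $E$ other than $E_8(a_8)$, or the non-Coxeter classes of $H_4$ outside the table. In particular they do not decide the subregular classes $E_n(a_1)$ of \cite{Di11}.

The condition of Theorem \ref{criterion} is sufficient but not necessary. For a Coxeter element of $D_4$ there is a hyperplane of type $A_3$ with $\omega=(1,1,1)$, and its graph contains a hexagon, although $X_w$ is aspherical. To go further one has to determine when the cells of higher dimension in Proposition \ref{morse} cancel.

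\begin{thebibliography}{99}
\bibitem{BGRW} B. Baumeister, T. Gobet, K. Roberts, P. Wegener, \emph{On the Hurwitz action in finite Coxeter groups}, J. Group Theory 20 (2017).
\bibitem{BHNR} B. Baumeister, D. Holt, G. Neaime, S. Rees, \emph{Interval groups related to finite Coxeter groups, Part II}, arXiv:2206.09471.
\bibitem{BNR} B. Baumeister, G. Neaime, S. Rees, \emph{Interval groups related to finite Coxeter groups I}, arXiv:2103.06570.
\bibitem{Be03} D. Bessis, \emph{The dual braid monoid}, Ann. Sci. \'Ecole Norm. Sup. 36 (2003).
\bibitem{Be15} D. Bessis, \emph{Finite complex reflection arrangements are $K(\pi,1)$}, Ann. of Math. 181 (2015).
\bibitem{BB} M. Bestvina, N. Brady, \emph{Morse theory and finiteness properties of groups}, Invent. Math. 129 (1997).
\bibitem{BW1} T. Brady, C. Watt, \emph{A partial order on the orthogonal group}, Comm. Algebra 30 (2002).
\bibitem{BW2} T. Brady, C. Watt, \emph{$K(\pi,1)$'s for Artin groups of finite type}, Geom. Dedicata 94 (2002).
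\bibitem{Br} K. Brown, \emph{Cohomology of groups}, Springer, 1982.
\bibitem{CPZ} E. Cainelli, G. Paolini, R. Zaccaria, \emph{Noncrossing combinatorics of quasi-Coxeter elements}, arXiv:2610.11728.
\bibitem{CI} M. Calvez, T. Ito, \emph{Garside-theoretic analysis of Burau representations}, arXiv:1401.2677.
\bibitem{Car} R. Carter, \emph{Conjugacy classes in the Weyl group}, Compositio Math. 25 (1972).
\bibitem{CMW} R. Charney, J. Meier, K. Whittlesey, \emph{Bestvina's normal form complex and the homology of Garside groups}, Geom. Dedicata 105 (2004).
\bibitem{Del} P. Deligne, \emph{Les immeubles des groupes de tresses g\'en\'eralis\'es}, Invent. Math. 17 (1972).
\bibitem{Di08} Y. Dinar, \emph{On classification and construction of algebraic Frobenius manifolds}, arXiv:0706.0960.
\bibitem{Di11} Y. Dinar, \emph{Frobenius manifolds from subregular classical $W$-algebras}, arXiv:1108.5445.
\bibitem{Di21} Y. Dinar, \emph{Algebraic classical $W$-algebras and Frobenius manifolds}, arXiv:1911.00271.
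\bibitem{DM} M. Dougherty, J. McCammond, \emph{Geometric combinatorics of polynomials II: polynomials and cell structures}, arXiv:2410.03047.
\bibitem{DLM} T. Douvropoulos, J. B. Lewis, A. Morales, \emph{Hurwitz numbers for reflection groups II: parabolic quasi-Coxeter elements}, arXiv:2209.00066.
\bibitem{Du96} B. Dubrovin, \emph{Geometry of 2D topological field theories}, Lecture Notes in Math. 1620, Springer, 1996.
\bibitem{Du99} B. Dubrovin, \emph{Painlev\'e transcendents in two-dimensional topological field theory}, in: The Painlev\'e property, Springer, 1999.
\bibitem{Du04} B. Dubrovin, \emph{On almost duality for Frobenius manifolds}, Amer. Math. Soc. Transl. Ser. 2, 212 (2004).
\bibitem{FVW} M. Feigin, D. Valeri, J. Wright, \emph{Flat coordinates of algebraic Frobenius manifolds in small dimensions}, arXiv:2309.01577.
\bibitem{Giv} A. Givental, \emph{Twisted Picard--Lefschetz formulas}, Funct. Anal. Appl. 22 (1988).
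\bibitem{Mess} G. Mess, \emph{The Torelli groups for genus 2 and 3 surfaces}, Topology 31 (1992).
\bibitem{OAI} OpenAI, \emph{Harmonic heights and the Artin $K(\pi,1)$ conjecture}, preprint, 2026.
\bibitem{PS} G. Paolini, M. Salvetti, \emph{Proof of the $K(\pi,1)$ conjecture for affine Artin groups}, Invent. Math. 224 (2021).
\bibitem{Pav} O. Pavlyk, \emph{Solutions to WDVV from generalized Drinfeld--Sokolov hierarchies}, arXiv:math-ph/0003020.
\bibitem{Rom} S. Romano, \emph{4-dimensional Frobenius manifolds and Painlev\'e VI}, Math. Ann. 360 (2014).
\end{thebibliography}

\end{document}
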